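\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\subgp}[1]{\langle #1\rangle}

\begin{document}

\title{Subset sums in abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma(S)$ be the set of subset sums of a subset $S$ of a finite abelian group $G$. Balandraud, Girard, Griffiths and Hamidoune extended from $\mathbb{Z}_p$ to arbitrary $G$ Olson's lower bound on $|\Sigma(S)|$ for sets with $S\cap(-S)=\emptyset$. We give a short proof of their theorem from first principles. It needs neither the critical pair theorem of Hamidoune and Plagne nor any result on restricted sumsets. It also removes the exceptional case from the bound for groups of odd order. In such groups we thus obtain the best possible estimate
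\[
|\Sigma(S)|\ge \frac{|S|(|S|+2)}{4}+1
\]
for symmetric sets $S\subseteq G\setminus\{0\}$ with $\Sigma(S)$ aperiodic.
\end{abstract}

\section{Introduction}

For a subset $S$ of a finite abelian group $G$, let $\subgp{S}$ be the subgroup it generates and let
\[
\Sigma(S)=\Big\{\sum_{x\in X}x:\ X\subseteq S\Big\}.
\]
Quadratic lower bounds on $|\Sigma(S)|$ originate with Erd\H{o}s and Heilbronn~\cite{EH}, who worked in $\mathbb{Z}_p$. Olson~\cite{Ol68} refined their method and obtained an essentially sharp bound for subsets of $\mathbb{Z}_p$ with $S\cap(-S)=\emptyset$. In other groups the subset sums can be trapped in a subgroup, and the extension of Olson's theorem found in~\cite[Theorem~1.2]{BGGH} allows for this. Put $\xi(S)=0$ if $|S|$ is odd and $2|S|^2+3|S|>2|\subgp{S}|+5$, and $\xi(S)=1$ otherwise.

\begin{theorem}[Balandraud, Girard, Griffiths and Hamidoune]\label{thm:BGGH}
Suppose that $S\subseteq G$ has $s\ge2$ elements and $S\cap(-S)=\emptyset$. Then at least one of the following is true.
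\begin{itemize}
\item[$(i)$] $|\Sigma(S)|\ge\binom{s}{2}+3$.
\item[$(ii)$] $|\Sigma(S')|>|\subgp{S'}|/2$ for some non-empty $S'\subseteq S$.
\end{itemize}
When $|G|$ is odd, the bound in $(i)$ can be replaced by $\binom{s+1}{2}+\xi(S)$.
\end{theorem}

Call $S$ \emph{valid} if $S\cap(-S)=\emptyset$ and $(ii)$ fails. We prove the following statement, which contains Theorem~\ref{thm:BGGH} because $\xi(S)\le1$.

\begin{theorem}\label{thm:main}
Let $S$ be a valid subset of a finite abelian group $G$, with $s=|S|\ge2$. Then $|\Sigma(S)|\ge\binom{s}{2}+3$. If $|G|$ is odd, then
\[
|\Sigma(S)|\ge\binom{s+1}{2}+1 .
\]
\end{theorem}

In $\mathbb{Z}_p$ the bound with $1$ in place of $\xi(S)$ is due to Balandraud~\cite{Bal}, who used the polynomial method. For general groups of odd order it appears to be new.

A set $X$ is \emph{symmetric} if $X=-X$, and \emph{aperiodic} if $X+g\ne X$ for all $g\ne0$. The main application in~\cite{BGGH} concerns symmetric sets, and it now takes the following form.

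\begin{theorem}\label{thm:sym}
Let $S\subseteq G\setminus\{0\}$ be symmetric, with $|S|\ge4$ and $\Sigma(S)$ aperiodic. Then $|\Sigma(S)|\ge|S|(|S|-2)/4+5$. If $|G|$ is odd, then
\[
|\Sigma(S)|\ge\frac{|S|(|S|+2)}{4}+1 .
\]
\end{theorem}

The second bound is attained by $\{\pm1,\dots,\pm s\}$ in a large cyclic group. It confirms \cite[Conjecture~1.6]{BGGH} for symmetric sets in groups of odd order.

We keep the inductive scheme of~\cite{Ol68,BGGH}. Either $A=S\cup\{0\}\cup(-S)$ is a progression modulo a subgroup, and one counts subset sums directly, or the sumsets $jA$ grow quickly, and averaging finds an element whose deletion destroys many subset sums. In~\cite{BGGH} this scheme rests on two substantial theorems: the critical pair theorem of Hamidoune and Plagne~\cite{HP}, and the theorem of Girard, Griffiths and Hamidoune~\cite{GGH} on sums of $k$ distinct elements. It also uses an estimate from~\cite{Ol75}. Recent work on zero-sum-free sets~\cite{HLZ,Liu} relies on the same kind of input. Our proof of Theorem~\ref{thm:main} uses no outside result, and differs from the original in three ways.

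\begin{itemize}
\item The dichotomy is only needed for symmetric $A$. In that case the reflection of an extremal set is again extremal, and this determines the minimal extremal sets in a few lines (Lemma~\ref{lem:vosper}).
\item In the progression case we do not determine which cosets are filled by restricted sums. After a greedy ordering of $S$, the familiar argument for positive integers (see, for example, \cite{Nat}) gives the bound (Section~\ref{sec:AP}).
\item The central symmetry of $\Sigma(S)$ gives a parity constraint (Lemma~\ref{lem:parity}). This removes $\xi$, together with the cases needed to carry it through the induction.
\end{itemize}

The averaging in Section~\ref{sec:olson} and the growth estimate in Section~\ref{sec:growth} are condensed forms of arguments from~\cite{Ol68,HLS,BGGH}. Liu~\cite[Section~3]{Liu} has pointed out a faulty inequality in the proof of Lemma~4.6 of the arXiv version of~\cite{BGGH}. We do not use that lemma.

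Section~\ref{sec:sym} derives Theorem~\ref{thm:sym} from Theorem~\ref{thm:main}. Section~\ref{sec:tools} contains three lemmas, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Symmetric sets: Theorem~\ref{thm:sym}}\label{sec:sym}

The deduction is that of~\cite[Section~2]{BGGH}. It uses Kneser's theorem, which plays no part in later sections, and a standard pigeonhole fact.

\begin{theorem}[Kneser~\cite{Kn}]\label{thm:kneser}
If $X,Y\subseteq G$ are non-empty and $X+Y$ is aperiodic, then $|X+Y|\ge|X|+|Y|-1$.
\end{theorem}

\begin{lemma}\label{lem:pigeon}
If $X,Y$ lie in cosets $P,Q$ of a subgroup $H$ and $|X|+|Y|>|H|$, then $X+Y=P+Q$.
\end{lemma}

\begin{proof}
For $g\in P+Q$, the subsets $X$ and $g-Y$ of $P$ are too large to be disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
For $T\subseteq S$ we have $\Sigma(S)=\Sigma(T)+\Sigma(S\setminus T)$, so $\Sigma(T)$ cannot be a non-trivial subgroup. In particular $S$ has no element of order two, and $S$ is a disjoint union $R\cup(-R)$. If a non-empty $R'\subseteq R$ had $|\Sigma(R')|>|\subgp{R'}|/2$, Lemma~\ref{lem:pigeon} would give $\Sigma(R'\cup(-R'))=\subgp{R'}$. Hence $R$ is valid. Theorem~\ref{thm:kneser} gives $|\Sigma(S)|\ge2|\Sigma(R)|-1$, and both bounds follow from Theorem~\ref{thm:main} with $s=|S|/2$.
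\end{proof}

\section{Tools}\label{sec:tools}

In this section $G$ is an abelian group of order $n$, and $A\subseteq G$ is symmetric and contains $0$.

\subsection{A Vosper-type lemma for symmetric sets}

Call $X\subseteq G$ \emph{admissible} if $|X|\ge2$ and $|X+A|\le n-2$. We say that $A$ is a \emph{Vosper set} if $|X+A|\ge|X|+|A|$ for all admissible $X$. We say that $A$ is a \emph{centred progression} if $A=\{id:|i|\le v\}$, where $d$ generates $G$ and $2v+1<n$.

\begin{lemma}\label{lem:vosper}
Suppose that $|A+K|\ge|A|+|K|$ for every subgroup $K$ other than $\{0\}$ and $G$. Then $A$ is a Vosper set or a centred progression.
\end{lemma}

The set $X$ chosen below is a $2$-atom in the sense of Hamidoune. The intersection argument is his, as is the conclusion that $X$ is a coset or a pair (see~\cite{Ham08}). The shortcut is to intersect $X$ with its reflections instead of its translates.

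\begin{proof}
Write $\partial X=|X+A|-|X|$, and suppose that $A$ is not a Vosper set. Then the minimum $\kappa$ of $\partial$ over admissible sets is less than $|A|$. Let $X$ be a smallest admissible set with $\partial X=\kappa$, and let $Y=G\setminus(X+A)$. By symmetry $Y+A$ misses $X$, so $Y$ is admissible and $\partial Y\le n-|X|-|Y|=\kappa$. Hence $|Y|\ge|X|$, that is, $2|X|+\kappa\le n$.

We claim that
\begin{equation}\label{eq:reflect}
X=x+y-X\qquad\text{for all distinct }x,y\in X.
\end{equation}
The set $X'=x+y-X$ has $\partial X'=\kappa$, again by symmetry. Let $I=X\cap X'$ and $U=X\cup X'$. Since $U+A=(X+A)\cup(X'+A)$ and $I+A\subseteq(X+A)\cap(X'+A)$, we have
\[
\partial I+\partial U\le2\kappa .
\]
The set $I$ contains $x$ and $y$, so it is admissible. Thus $\partial I\ge\kappa$ and $\partial U\le\kappa$. It follows that $|U+A|\le2|X|-2+\kappa\le n-2$, so $U$ is admissible too. Therefore $\partial U=\partial I=\kappa$, and $I=X$ by minimality. This proves~\eqref{eq:reflect}.

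Suppose that $|X|\ge3$. For distinct $y,z\in X$, choose a third element $x\in X$. Then $x+y-X=x+z-X$, so $X$ is invariant under translation by $y-z$. Hence $X$ is a coset of a subgroup $K$. This subgroup is neither $\{0\}$ nor $G$, and $|A+K|=|K|+\kappa<|K|+|A|$, contrary to the hypothesis.

So $X=\{x,x+d\}$ for some $d\neq0$, and $|(A+d)\setminus A|\le1$. Any coset of $K=\subgp{d}$ that meets both $A$ and its complement contains an element of $(A+d)\setminus A$. There is thus at most one such coset, whence $|A+K|<|A|+|K|$ and $K=G$. Now $A$ is a single proper arc of the cycle $0,d,2d,\dots$. As it is symmetric and contains $0$, it is a centred progression.
\end{proof}

\subsection{Olson's averaging argument}\label{sec:olson}

Suppose now that $A$ generates $G$. Let $jA$ be its $j$-fold sumset, with $0A=\{0\}$, and let $\|c\|$ be the least $j$ with $c\in jA$. Fix $B\subseteq G$, and put
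\[
b=|B|,\qquad\lambda(c)=|(B+c)\setminus B|=b-|B\cap(B+c)|,\qquad\alpha=\max_{a\in A}\lambda(a).
\]
We have $\lambda(-c)=\lambda(c)$. Also $\lambda(c+c')\le\lambda(c)+\lambda(c')$, because $(B+c+c')\setminus B$ is covered by $(B+c+c')\setminus(B+c)$ and $(B+c)\setminus B$. Consequently $\lambda(c)\le\alpha\|c\|$. Writing $y_+=\max(y,0)$, define
\[
W(N)=\sum_{j\ge0}\big(N-|jA|\big)_+,\qquad\Delta(N)=\alpha W(N)-b(N-b).
\]

\begin{lemma}\label{lem:average}
For every integer $N$ with $1\le N\le n$, we have $\Delta(N)\ge0$.
\end{lemma}

\begin{proof}
Let $D$ consist of $N$ elements $c\in G$ with $\|c\|$ as small as possible. Then $\sum_{c\in D}\|c\|=\sum_{j\ge0}|D\setminus jA|=W(N)$. Since $\sum_{c\in G}|B\cap(B+c)|=b^2$, we also have $\sum_{c\in D}\lambda(c)\ge Nb-b^2$. Hence
\begin{equation}\label{eq:defect}
\Delta(N)\ge\sum_{c\in D}\big(\alpha\|c\|-\lambda(c)\big),
\end{equation}
and every term on the right is non-negative.
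\end{proof}

\begin{lemma}\label{lem:parity}
Suppose that $n$ is odd, $\alpha$ is even, $b\le n/2$, and $B=\sigma-B$ for some $\sigma\in G$. Then $\Delta(n)\ge b$.
\end{lemma}

\begin{proof}
The involution $y\mapsto\sigma+c-y$ exchanges $B$ and $B+c$, and its only fixed point in $G$ is $(\sigma+c)/2$. So $|B\cap(B+c)|$ is odd exactly when $(\sigma+c)/2\in B$, which happens for $b$ values of $c$. Hence $\lambda(c)$ is odd for either $b$ or $n-b\ge b$ values of $c$. Each of these contributes at least $1$ to~\eqref{eq:defect} with $D=G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use induction on $s$, noting that subsets of valid sets are valid. If $S=\{x,y\}$, then $0,x,y,x+y$ are distinct and both bounds equal $4$. Let $s\ge3$. We may assume that $G=\subgp{S}$. Put
\[
n=|G|,\qquad A=S\cup\{0\}\cup(-S),\qquad B=\Sigma(S),\qquad b=|B|,
\]
so that $|A|=2s+1$ and $2b\le n$.

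Among the proper subgroups $H$ of $G$ satisfying
\begin{equation}\label{eq:H}
|A+H|<|A|+|H|,
\end{equation}
of which $\{0\}$ is one, fix a maximal one. (This choice is modelled on Hamidoune's hyper-atoms~\cite{HamHyper}.) Let $\bar A$ be the image of $A$ in $G/H$, and put
\[
h=|H|,\qquad m=n/h,\qquad S_0=S\cap H,\qquad t=|S_0|<s,\qquad C=\Sigma(S_0).
\]
Then
\begin{equation}\label{eq:t}
|C|\ge2t\qquad\text{and}\qquad h\ge4t.
\end{equation}
The first inequality is trivial for $t\le1$, and for $t\ge2$ induction gives $|C|\ge\binom t2+3\ge2t$. The second follows from the first by validity.

If $K$ is a subgroup with $H\subsetneq K\subsetneq G$, then $|A+K|\ge|A|+|K|>|A+H|-h+|K|$. Dividing by $h$ gives $|\bar A+K/H|\ge|\bar A|+|K/H|$. By Lemma~\ref{lem:vosper}, one of the next two propositions therefore applies.

\begin{proposition}\label{prop:AP}
If $\bar A$ is a centred progression, then $b\ge\binom{s+1}{2}+1$.
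\end{proposition}

\begin{proposition}\label{prop:growth}
Suppose that $\bar A$ is a Vosper set, and that $j\ge0$ and $jA\ne G$. Then $|jA|\ge2sj$. If $n$ is odd, then $|jA|\ge(2s+2)j-1$.
\end{proposition}

We complete the induction first, and prove the propositions afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\binom{s+1}{2}+1\ge\binom s2+3$, Proposition~\ref{prop:AP} lets us assume that $\bar A$ is a Vosper set. In the notation of Section~\ref{sec:olson}, choose $x\in S$ with $\lambda(x)=\alpha$. The set $B\cap(B+x)$ contains $x+\Sigma(S\setminus\{x\})$, so
\begin{equation}\label{eq:step}
b\ge|\Sigma(S\setminus\{x\})|+\alpha .
\end{equation}

\emph{The general bound.} By Proposition~\ref{prop:growth},
\[
W(2b)\le\sum_{j\ge0}(2b-2sj)_+=r(2b+s-rs)\le\frac{(2b+s)^2}{4s},
\]
where $r$ is the number of positive terms in the sum. Lemma~\ref{lem:average} with $N=2b$ now gives
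\[
\alpha\ge s\Big(1-\frac{s}{2b+s}\Big)^2>s-\frac{2s^2}{2b+s}.
\]
Thus $e=s-\alpha$ satisfies $e(2b+s)<2s^2$. On the other hand, \eqref{eq:step} and induction give $b\ge\binom{s-1}{2}+3+\alpha$, that is, $2b+s\ge s^2+8-2e$. If $e\ge2$, then, as $2e\le2s\le s^2$,
\[
e(2b+s)\ge e(s^2+8-2e)=2s^2+(e-2)(s^2-2e)+4e>2s^2,
\]
a contradiction. Hence $\alpha\ge s-1$ and $b\ge\binom s2+3$.

\emph{The bound for odd $n$.} Here \eqref{eq:step} and induction give $b\ge\binom s2+1+\alpha$. So we are done unless
\[
\alpha=s-1\qquad\text{and}\qquad b=\frac{s(s+1)}2,
\]
which we now assume. Note that $b-1=(s-1)(s+2)/2$. For $k\ge0$ and $N=2b-1+k\le n$, Proposition~\ref{prop:growth} gives
\begin{equation}\label{eq:W}
W(N)<\sum_{j\ge0}\big((s+1)(s-2j)+k\big)_+ ,
\end{equation}
where the inequality is strict because of the term $j=0$.

If $s$ is even, take $k=0$. The right side of~\eqref{eq:W} is $b(s+2)/2$, so $\alpha W(N)<b(b-1)$. Thus $\Delta(N)<0$, contradicting Lemma~\ref{lem:average}.

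If $s$ is odd, take $k=\min(s,n-2b+1)$. The right side of~\eqref{eq:W} is $(s+1)^3/4+k(s+1)/2$, so
\[
\Delta(N)<(s-1)\Big(\frac{(s+1)^3}{4}+\frac{k(s+1)}{2}\Big)-b(b-1+k)=\frac{(s+1)(s-1-2k)}{4}.
\]
If $k=s$, this contradicts Lemma~\ref{lem:average}. Otherwise $N=n$ and $\Delta(n)<b$. This contradicts Lemma~\ref{lem:parity}, since $\alpha=s-1$ is even and $B=\sigma-B$, where $\sigma$ is the sum of all elements of $S$.
\end{proof}

\subsection{The progression case: proof of Proposition~\ref{prop:AP}}\label{sec:AP}

Write $\bar A=\{Q_{-v},\dots,Q_v\}$, where the coset $Q_1$ generates $G/H$, $Q_i=iQ_1$ for $i\in\mathbb{Z}$, and $3\le2v+1<m$. Replacing an element $x$ of $S$ by $-x$ merely translates $\Sigma(S')$ for each subset $S'$ containing $x$. It preserves $A$, $b$, $|C|$ and validity. We may therefore assume that
\[
S=S_0\cup S_1\cup\dots\cup S_v,\qquad S_i\subseteq Q_i .
\]
By~\eqref{eq:H} we have $s\ge vh$, so $|S_i|\ge h-t$ for $1\le i\le v$. Since $|C|\ge t+1$, it follows that $|S_i|+|C|>h$. Hence $S_i+C=Q_i$ by Lemma~\ref{lem:pigeon}.

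For each $i\ge1$, order $S_i$ greedily as $z_1,z_2,\dots$, choosing each $z_k$ in turn to maximise
\[
f_i(k)=|\{z_1,\dots,z_k\}+C|.
\]
As $S_i+C=Q_i$, the function $f_i$ increases strictly until it reaches $h$. Thus
\begin{equation}\label{eq:f}
f_i(k)\ge\min(h,\ k+|C|-1).
\end{equation}
List $S$ as $x_1,\dots,x_s$, with $S_0$ first and then $S_1,\dots,S_v$ in their greedy orders. For $t<p\le s$ put
\[
E_p=C+\{x_{t+1},\dots,x_p\}+(x_{p+1}+\dots+x_s)\subseteq B .
\]
Give the elements of $S_i$ \emph{level} $i$, and let $\ell$ be the total level of $S$. Suppose that $x_p$ is the $k$th element of $S_i$, and let $a$ be the total level of $x_{p+1},\dots,x_s$. Then $E_p$ consists of $i$ \emph{slices}: the full cosets $Q_{a+1},\dots,Q_{a+i-1}$, and a \emph{last slice} of $f_i(k)$ elements of $Q_{a+i}$. Taken in the order $E_s,E_{s-1},\dots,E_{t+1}$, these sets supply one slice in each of $Q_1,Q_2,\dots,Q_\ell$ in turn.

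We claim that $\ell<m$. For fixed $i$, the last slices occur in the order $k=|S_i|,\dots,1$. By~\eqref{eq:f} and $|S_i|+|C|>h$, their sizes are at least $h,h-1,\dots,h-|S_i|+1$ respectively. Any non-empty initial run of these numbers has average greater than $h/2$, and all other slices have size $h$. If $\ell\ge m$, the first $m$ slices, which lie in distinct cosets, would therefore give $b>mh/2=n/2$. This proves the claim.

It follows that $C,E_{t+1},\dots,E_s$ are pairwise disjoint. If $x_p$ is the $k$th element of $S_i$, then $|E_p|=(i-1)h+f_i(k)$ and $p\le t+(i-1)h+k$. Summing $|E_p|-p$ over $p>t$ yields
\begin{equation}\label{eq:surplus}
b-\binom{s+1}{2}\ \ge\ |C|-\binom{t+1}{2}+\sum_{i=1}^{v}g_i,\qquad\text{where }\ g_i=\sum_{k=1}^{|S_i|}\big(f_i(k)-k-t\big).
\end{equation}
It remains to check that the right side is positive.

If $t\le1$, then $|C|-\binom{t+1}{2}=1$, and it suffices to show that $g_i\ge0$. By~\eqref{eq:f}, a term of $g_i$ can be negative only if $t=1$ and $k=h$, and then it equals $-1$. In that event $S_i=Q_i$ has $h\ge4$ elements, while $|C-C|\le3$. So the greedy choice makes $z_2+C$ disjoint from $z_1+C$, and the term $k=2$ equals $+1$.

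If $t\ge2$, then by~\eqref{eq:t} and~\eqref{eq:f} the $k$th term of $g_i$ is at least $\min(h-k,2t-1)-t$. This expression is negative for $k>h-t$, and $|S_i|\ge h-t$. Hence
\[
g_i\ge\sum_{k=1}^{h}\big(\min(h-k,2t-1)-t\big)=(t-1)h-\binom{2t}{2}\ge2t^2-3t>0,
\]
using $h\ge4t$. The right side of~\eqref{eq:surplus} is then at least $2t-\binom{t+1}{2}+2t^2-3t=3\binom t2>0$. \qed

\subsection{The Vosper case: proof of Proposition~\ref{prop:growth}}\label{sec:growth}

Both bounds are clear for $j\le1$, so let $j\ge2$. By~\eqref{eq:H}, any two distinct cosets $P,Q\in\bar A$ satisfy $|A\cap P|+|A\cap Q|>h$. Lemma~\ref{lem:pigeon} then gives $P-Q\subseteq A-A=2A$. Since $|\bar A|\ge2$, some coset $P$ has $|A\cap P|>h/2$, so also $H=P-P\subseteq2A$. Thus $2A$, and hence $jA$, is a union of $H$-cosets. In particular $|jA|=h|j\bar A|$ and $j\bar A\ne G/H$.

For $2\le i\le j$ put $\delta_i=|i\bar A|-|(i-1)\bar A|$. The Vosper property gives $\delta_i\ge|\bar A|$ unless $i\bar A$ misses exactly one element $z$ of $G/H$. The sets $i\bar A$ increase strictly until they fill $G/H$, so this exception requires $i=j$. In that case $(j-1)\bar A$ misses $z+\bar A$, and so $\delta_j\ge|\bar A|-1$. Hence $|j\bar A|\ge j|\bar A|-1$ in all cases. By~\eqref{eq:t},
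\[
h|\bar A|\ge|A\cup H|=2s-2t+h\ge2s+h/2 .
\]
Therefore $|jA|\ge j(2s+h/2)-h\ge2sj$.

If $n$ is odd, then $m$ is odd. So is each $|i\bar A|$, because $i\bar A$ is symmetric and contains $0$. The exception above cannot then occur, and the even number $\delta_i$ is at least $|\bar A|+1$. Hence
\[
|jA|\ge h\big(j|\bar A|+j-1\big)\ge j|A|+j-1=(2s+2)j-1,
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{Bal} \'E. Balandraud, An addition theorem and maximal zero-sum free sets in $\mathbb{Z}/p\mathbb{Z}$, \emph{Israel J. Math.} 188 (2012), 405--429.

\bibitem{BGGH} \'E. Balandraud, B. Girard, S. Griffiths and Y. O. Hamidoune, Subset sums in abelian groups, \emph{European J. Combin.} 34 (2013), 1269--1286. Numbering as in arXiv:1112.1929v1.

\bibitem{EH} P. Erd\H{o}s and H. Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} 9 (1964), 149--159.

\bibitem{GGH} B. Girard, S. Griffiths and Y. O. Hamidoune, $k$-sums in abelian groups, \emph{Combin. Probab. Comput.} 21 (2012), 582--596.

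\bibitem{Ham08} Y. O. Hamidoune, Some additive applications of the isoperimetric approach, arXiv:0706.0635.

\bibitem{HamHyper} Y. O. Hamidoune, Hyper-atoms and the critical pair theory, arXiv:0805.3522.

\bibitem{HLS} Y. O. Hamidoune, A. S. Llad\'o and O. Serra, On complete subsets of the cyclic group, \emph{J. Combin. Theory Ser. A} 115 (2008), 1279--1285.

\bibitem{HP} Y. O. Hamidoune and A. Plagne, A new critical pair theorem applied to sum-free sets in abelian groups, \emph{Comment. Math. Helv.} 79 (2004), 183--207.

\bibitem{HLZ} D. Han, C. Liu and Q. Zhong, Zero-sum free subset sums and Olson constants, arXiv:2612.03591.

\bibitem{Kn} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953), 459--484.

\bibitem{Liu} C. Liu, The minimum number of subset sums of a zero-sum-free set, arXiv:2610.38373.

\bibitem{Nat} M. B. Nathanson, Inverse theorems for subset sums, \emph{Trans. Amer. Math. Soc.} 347 (1995), 1409--1418.

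\bibitem{Ol68} J. E. Olson, An addition theorem modulo $p$, \emph{J. Combin. Theory} 5 (1968), 45--52.

\bibitem{Ol75} J. E. Olson, Sums of sets of group elements, \emph{Acta Arith.} 28 (1975), 147--156.

\end{thebibliography}

\end{document}
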